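\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{bems}[thm]{Remarks}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\h}{\mathfrak h}
\newcommand{\Tc}{T_{\mathrm c}}
\newcommand{\Dc}{D_{\mathrm c}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
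\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\EGL}{E^{\mathrm{GL}}(D)}
\newcommand{\FB}{F^{\mathrm{BCS}}}
\newcommand{\mg}{_{\mathrm{mag}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Ginzburg--Landau Theory from BCS Theory to All Orders\\ and for External Fields of Critical Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bardeen--Cooper--Schrieffer (BCS) functional near its critical temperature in weak macroscopic fields with nonzero or zero flux. For smooth fields we prove that the free energy and the critical temperature have complete asymptotic expansions. No non-degeneracy of Ginzburg--Landau minimizers is assumed. The leading term of the free energy is derived for a vector potential in $L^3$ and an electric potential in $L^{3/2}$, and the next term for potentials in $H^1$ and $L^2$.
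\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\subsection{Introduction}

Superconductors are described on two levels. The theory of Ginzburg and Landau (GL) \cite{GL} works with a macroscopic order parameter. The theory of Bardeen, Cooper and Schrieffer \cite{BCS} starts from the pairing of electrons. Gor'kov \cite{Gor} argued that the former is a limit of the latter near the critical temperature $\Tc$.

Frank, Hainzl, Seiringer and Solovej proved this for periodic vector potentials \cite{FHSS12}, and they computed the shift of the critical temperature \cite{FHSS16}. Constant magnetic fields were treated by Frank, Hainzl and Langmann in the linearized theory \cite{FHL}, and by Deuchert, Hainzl and Maier in the full theory \cite{DHM1}. The work closest to ours is \cite{DHM2}, which covers general periodic magnetic fields. If $h$ is the ratio of the microscopic to the macroscopic length, its Theorem~1 states that
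\begin{equation}\label{old}
\FB(h,\Tc(1-Dh^2))=h^4\bigl(\EGL+R\bigr),\qquad -Ch^{1/6}\le R\le Ch,
\end{equation}
for potentials $A\in W^{3,\infty}$ and $W\in W^{1,\infty}$. Recently Frank, Hainzl and Ou Yang \cite{FHO} related the critical points of the two theories in the absence of fields.

These results concern the leading order. Corrections to GL theory have been computed formally by Neumann and Tewordt \cite{NT}, by Jacobs \cite{Jac}, and by Vagov et al.\ \cite{Vag}. To our knowledge they have not been derived rigorously.

In this article we determine the remainder $R$ in \eqref{old}. For smooth fields we expand it to every order in terms of local gauge-invariant functionals. Its first term is obtained under weaker assumptions on the fields than those of \eqref{old}. We also show that $R\to0$ in the largest Lebesgue classes in which the two models are defined.

\subsection{Gauge-periodic samples}

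Let $\mathcal Z=\sqrt{2\pi}\,\Z^3$ and $Q=[0,\sqrt{2\pi}]^3$. We fix $b\in\Z^3$ and real $\mathcal Z$-periodic potentials $A\in L^3$ and $W\in L^{3/2}$. Norms of periodic functions are averages over $Q$. Put $\A(x)=\frac12b\wedge x+A(x)$ and $B=\curl\A$. The setting of \cite{DHM2} is $b=e_3$, and that of \cite{FHSS12} is $b=0$. For $\mu\in\R$ we define, as a quadratic form,
\[
\h=(-i\nabla+h\A(hx))^2+h^2W(hx)-\mu .
\]
We also write $\pi_0=-i\nabla+\frac{h^2}2b\wedge x$. Both operators commute with the mutually commuting translations $\mathsf T_\lambda f(x)=e^{ih^2b\cdot(\lambda\wedge x)/2}f(x+\lambda)$, $\lambda\in h^{-1}\mathcal Z$. The symbol $\Tr$ denotes the trace per unit volume.

Order parameters satisfy $\psi(Y)=e^{ib\cdot(\lambda\wedge Y)}\psi(Y+\lambda)$ for $\lambda\in\mathcal Z$. We denote the spaces of such functions by $L^2\mg$ and $H^k\mg$. Their norms are averages over $Q$, with derivatives $\Pi_0=-i\nabla+b\wedge Y$. The full covariant derivative is $\Pi=\Pi_0+2A$.

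\subsection{The BCS functional}

An admissible state is an operator
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,\qquad \Tr(1+\pi_0^2)\gamma<\infty,
\]
that commutes with all $\mathsf T_\lambda\oplus\overline{\mathsf T_\lambda}$. We regard $\alpha(x,y)$ as a function of $Y=h(x+y)/2$ and $r=x-y$. It then belongs to the $h$-independent space $\cH=L^2\mg\otimes L^2(\R^3)$, whose norm is $\|\alpha\|^2=\Tr\alpha^*\alpha$. More precisely, it lies in the subspace $\cH_{\mathrm s}$ of functions that are even in $r$. With $V$ acting as multiplication by $V(r)$, the BCS functional at temperature $T>0$ is
\[
\cF(\Gamma)=\Tr\h\gamma+T\Tr\Gamma\ln\Gamma-\la\alpha,V\alpha\ra .
\]
Among states with $\alpha=0$ its unique minimizer is the normal state $\Gamma_0$, with $\gamma_0=(1+e^{\h/T})^{-1}$. We set $\FB(h,T)=\inf_\Gamma\cF(\Gamma)-\cF(\Gamma_0)$.

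\subsection{The translation-invariant problem}

Let $p=-i\nabla_r$, $\h_0=p^2-\mu$ and $K_T(s)=s/\tanh(s/2T)$.

\begin{asmp}\label{asmp}
The function $V$ is real and radial, and $(1+|r|^2)V\in L^\infty$. There is $\Tc>0$ such that, with $K=K_{\Tc}(\h_0)$, the operator $K-V$ on $L^2(\R^3)$ is nonnegative and has a one-dimensional kernel.
\end{asmp}

The kernel is spanned by a real, radial, normalized function $\alpha_*$. We write $v_*=V\alpha_*$. In \cite{DHM2} the spectral condition is introduced on even functions. It is used there in the form above, since Lemma~5.4 of that paper is an inequality on all of $L^2(\R^3)$. By the Perron--Frobenius theorem, it holds if $\Tc>0$ and $\hat V\ge0$.

\subsection{The Ginzburg--Landau functional}

Put $\cL=\Lambda_0\Pi^2+\Lambda_1W$ and
\[
\cE_0(\psi)=\la\psi,(\cL-D\Lambda_2)\psi\ra+\Lambda_3\|\psi\|_4^4,\qquad \EGL=\min_{H^1\mg}\cE_0,\qquad \Dc=\frac{\inf\operatorname{spec}\cL}{\Lambda_2}.
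\]
The set of minimizers is called $\mathcal M$. With $\beta=1/\Tc$, $z=\beta(p^2-\mu)$, $\hat v_*(p)=\int e^{-ip\cdot r}v_*\,dr$ and $d\nu=\hat v_*^2\,dp/(2\pi)^3$, the coefficients are
\begin{align*}
\Lambda_0&=\tfrac{\beta^2}4\int\bigl(\varphi_1(z)+\tfrac23\beta p^2\varphi_2(z)\bigr)d\nu,&\Lambda_1&=\beta^2\int\varphi_1(z)\,d\nu,\\
\Lambda_2&=\tfrac\beta2\int\cosh^{-2}(z/2)\,d\nu,&\Lambda_3&=\beta^3\int\hat v_*^2\,\frac{\varphi_1(z)}z\,d\nu,
\end{align*}
where $\varphi_1(z)=-\frac d{dz}\frac{\tanh(z/2)}z$ and $\varphi_2(z)=\frac{\tanh(z/2)}{2z\cosh^2(z/2)}$. They agree with those of \cite{DHM2}, and $\Lambda_0,\Lambda_2,\Lambda_3>0$ by \cite[Section~1.4]{FHSS12}.

\subsection{Main results}

A \emph{monomial} is a product of factors $D$, $\partial^\nu B_i$, $\partial^\nu W$, $\Pi_{i_1}\cdots\Pi_{i_l}\psi$, and complex conjugates of the last. These factors have the \emph{weights} $2$, $2+|\nu|$, $2+|\nu|$ and $1+l$, and weights add.

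A \emph{local functional} of weight $w$ is the average over $Q$ of a linear combination of monomials of weight $w$ with equally many factors $\psi$ and $\bar\psi$. A \emph{profile} is a function $v(r)$ with $\la r\ra^kv\in L^2$ for all $k$. A \emph{local symbol} of weight $w$ is a finite sum of terms (monomial)$\,\otimes\,$(profile), where each monomial has weight $w$ and one more $\psi$ than $\bar\psi$.

For smooth $\A$ let $\Phi(x,y)=-\int_y^x\A\cdot du$, taken along the segment, and put
\[
\Op(f)=e^{i\Theta}f,\qquad \Theta(Y,r)=\Phi(Y+\tfrac{hr}2,Y)+\Phi(Y-\tfrac{hr}2,Y).
\]
The phase $\Theta$ is periodic in $Y$, even in $r$ and in $h$, and of size $O(h^2r^2)$.

\begin{bigthm}\label{T1}
Let Assumption \ref{asmp} hold, let $A$ and $W$ be smooth, and let $T=\Tc(1-Dh^2)$. There are local functionals $\cE_j$ of weight $2j+4$ and local symbols $f_j(\psi)$ of weight $2j+1$, with $\cE_0$ as above and $f_0=\psi\otimes\alpha_*$, such that the following holds. Their coefficients and profiles depend only on $V$ and $\mu$.
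\begin{enumerate}
\item[(a)] Given $N\ge0$ and $D_0>0$, put $\cE^{(N)}=\sum_{j\le N}h^{2j}\cE_j$. There are $k$ and $R_0$ such that for each $R\ge R_0$, uniformly in $|D|\le D_0$,
\begin{equation}\label{main}
\FB(h,T)=h^4\inf\bigl\{\cE^{(N)}(\psi):\psi\text{ smooth},\ \|\psi\|_{H^k}\le R\bigr\}+O(h^{2N+6}).
\end{equation}
If $\cF(\Gamma)-\cF(\Gamma_0)\le\FB(h,T)+h^4\rho$ with $0\le\rho\le1$, then some $\psi$ attains this infimum up to $\rho+Ch^{2N+2}$ and satisfies
\[
\Bigl\|\alpha-\sum_{j\le N}h^{2j+1}\Op(f_j(\psi))\Bigr\|^2\le Ch^2(\rho+h^{2N+2}).
\]
\item[(b)] For every $D$ there are rational numbers $6<q_2<q_3<\dots\to\infty$ and real numbers $E_j$ such that, in the sense of asymptotic series,
\[
\FB(h,T)\sim h^4\EGL+h^6\min_{\mathcal M}\cE_1+\sum_{j\ge2}E_jh^{q_j}.
\]
If the Hessian of $\cE_0$ at each $\psi\in\mathcal M$ has kernel $i\R\psi$, one can take $q_j=2j+4$.
\end{enumerate}
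\end{bigthm}

The first two terms require very little regularity.

\begin{bigthm}\label{T2}
Let Assumption \ref{asmp} hold, fix $D\in\R$, and let $T=\Tc(1-Dh^2)$.
\begin{enumerate}
\item[(a)] If $A\in L^3$ and $W\in L^{3/2}$, then $\FB(h,T)=h^4\EGL+o(h^4)$. For states that attain $\FB(h,T)$ up to $o(h^4)$, the distance in $\cH$ from $h^{-1}\alpha$ to $\mathcal M\otimes\alpha_*$ tends to zero.
\item[(b)] The functional $\cE_1$ extends continuously to $(A,W,\psi)\in H^1\times L^2\times H^2\mg$. If $A\in H^1$ and $W\in L^2$, then
\[
\FB(h,T)=h^4\EGL+h^6\min_{\mathcal M}\cE_1+o(h^6).
\]
\end{enumerate}
\end{bigthm}

Our last result expands the critical temperature.

\begin{bigthm}\label{T3}
Let Assumption \ref{asmp} hold and let $A$ and $W$ be smooth. There are real numbers $D_{\mathrm c,j}$, with $D_{\mathrm c,0}=\Dc$, such that for every $N$ there are $C,h_0>0$ with the following property. Let $h\le h_0$ and $T_N=\Tc(1-\sum_{j\le N}D_{\mathrm c,j}h^{2j+2})$.
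\begin{enumerate}
\item[(a)] If $0<T\le T_N-Ch^{2N+4}$, then $\FB(h,T)<0$.
\item[(b)] If $T\ge T_N+Ch^{2N+4}$, then $\cF(\Gamma)>\cF(\Gamma_0)$ for all $\Gamma\ne\Gamma_0$.
\end{enumerate}
\end{bigthm}

\begin{bems}
(a) Theorem \ref{T2}(b) applies to all fields allowed in \eqref{old} and gives $R=h^2\min_{\mathcal M}\cE_1+o(h^2)$. Theorem \ref{T3} should be compared with \cite[Theorem~2]{DHM2}, which locates the transition up to $O(h^{13/6})$ and excludes small $T$.

(b) The exponents in Theorem \ref{T2}(a) cannot be lowered. For $q<3/2$, a singularity $W=-|x|^{-2-\varepsilon}\in L^q$ makes $\h$ unbounded from below. For $q<3$ there is $A\in L^q$ for which $\cE_0$ is not finite on all of $H^1\mg$.

(c) The $\cE_j$ are given by the recursion in Section \ref{s:rec}. It commutes with $O(3)$ and with $(\psi,\A)\mapsto(\bar\psi,-\A)$. After integration by parts, $\cE_1$ is therefore a combination of the averages of
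\begin{gather*}
|\Pi^2\psi|^2,\quad \curl B\cdot\Re(\bar\psi\Pi\psi),\quad |\psi|^2|\Pi\psi|^2,\quad |\nabla|\psi|^2|^2,\quad|\psi|^6,\\
\{D,W\}|\Pi\psi|^2,\quad\{D,W\}|\psi|^4,\quad\{B^2,D^2,DW,W^2,\Delta W\}|\psi|^2,
\end{gather*}
where one entry is chosen from each pair of braces. For $W=0$ this is the structure found formally in \cite{Vag}. The truncations $\cE^{(N)}$ need not be bounded from below, which is the reason for the constraint in \eqref{main}.

(d) We do not know whether fractional exponents $q_j$ actually occur, and we do not claim that the series converge. We have not optimized the regularity of the fields needed beyond the order $h^6$.
\end{bems}

\subsection{Organization of the paper and strategy of proof}

Section \ref{s:pre} collects basic bounds. In Section \ref{s:trial} we construct Gibbs states that solve the gap equation to any order, up to a multiple of $\alpha_*$. The proofs are in Section \ref{s:proofs}. Section \ref{s:low} contains a coercivity estimate for fields of critical regularity. In Section \ref{s:lower} we compare a low-energy state with a trial state that has the same lowest GL modes. The linear term of the comparison then vanishes to high order, and the quadratic term is positive. Therefore no regularity of BCS minimizers is needed.

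Gibbs trial states and the relative entropy method come from \cite{FHSS12}. Working in the variable $x$ at fixed $y$ comes from \cite{FHL,DHM1}. The use of $\Phi$ is the phase approximation of \cite{Nen,FHL,DHM2}. A different Lyapunov--Schmidt reduction, and a second-order corrector, appear in \cite{FHO}.

Throughout, $h$ is small and $c,C$ are positive constants independent of $h$.

\section{Preliminaries}\label{s:pre}

\subsection{Schatten norms}

Elements of $\cH$ are identified with integral operators. The norms $\|\sigma\|_q=(\Tr|\sigma|^q)^{1/q}$ and the operator norm $\|\sigma\|_\infty$ obey H\"older's inequality \cite[Section~2.1]{DHM2}. We have
\begin{equation}\label{schur}
\|\sigma\|_\infty\le\int\sup_Y|\sigma(Y,r)|\,dr,\qquad \|\sigma\|_\infty\le Ch^{-3/2}\|\la r\ra^2\sigma\|.
\end{equation}
The first bound is Schur's test. For the second, split $\sigma$ into blocks between period cells, and sum their Hilbert--Schmidt norms over one row by Cauchy--Schwarz.

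Let $\cR$ be the reflection $r\mapsto-r$, and let $\la\cdot,\cdot\ra_r$ denote the inner product in $r$ alone. We write $\h_x\sigma=\h\sigma$ and $\h_y\sigma=\sigma\bar\h$. These operators commute, and $\h_y=\cR\h_x\cR$. We also put $\|\sigma\|_\pm=\|\la\pi_0\ra^{\pm1}\sigma\|$.

\subsection{Resolvent bounds}

For periodic $a$ let $a_h(x)=ha(hx)$. The Sobolev inequality on each cell and the diamagnetic inequality give
\begin{equation}\label{form}
\|a_h\la\pi_0\ra^{-1}\|_\infty\le C\|a\|_3 .
\end{equation}
Splitting off a bounded part of $a$ shows that the left side tends to zero with $h$, uniformly on bounded subsets of $L^4$. We apply this to $A$ and $|W|^{1/2}$, and take $h$ so small that $\frac12\la\pi_0\ra^2\le\h+\mu+1\le\frac32\la\pi_0\ra^2$. The min-max principle in the Bloch--Floquet fibers gives $\Tr e^{-t\h}\le C_t$. In particular, $\chi_E=\mathbf 1(\h\le E)$ satisfies $\Tr\chi_E\le C_E$.

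Let $\omega_n=\pi T(2n+1)$, $G_n=(i\omega_n-\h)^{-1}$ and $g_n=(i\omega_n-\h_0)^{-1}$. For $T$ in a compact subset of $(0,\infty)$ and $j,l\in\{0,1\}$,
\begin{equation}\label{res}
\|\la\pi_0\ra^jG_n\la\pi_0\ra^l\|_\infty\le C|\omega_n|^{(j+l)/2-1},\qquad \|\la r\ra^k\nabla^jg_n\|_{L^1}\le C_k|\omega_n|^{j/2-1}.
\end{equation}
The second bound refers to the explicit Yukawa kernel of $g_n$. It also holds for $(T\partial_T)^mg_n$, because $T\partial_Tg_n=-i\omega_ng_n^2$. We often omit $n$ and write $\omega=|\omega_n|$. Left multiplication by $G$ is denoted by $G_x$, and right multiplication by $\bar G$ is $G_y^*$.

The operator $K^{-1}=2\Tc\sum_ng_ng_n^*$ is bounded on polynomially weighted $L^2$. If $(K-V)u$ is a profile, then so is $u$, since each iteration of $u=K^{-1}(Vu+(K-V)u)$ gains a factor $\la r\ra^2$. Thus $\alpha_*$ is a profile. As the kernel of $K^{-1}$ is a profile too, $\alpha_*=K^{-1}v_*$ decays pointwise faster than any power.

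\section{Trial States and their BCS Energy}\label{s:trial}

\subsection{The Gibbs states}

For $\tau\in\cH_{\mathrm s}$ with $\|\tau\|_\infty<\infty$ let
\[
H_\tau=\begin{pmatrix}\h&-2\tau\\-2\bar\tau&-\bar\h\end{pmatrix},\qquad\Gamma_\tau=(1+e^{H_\tau/T})^{-1},\qquad\alpha_\tau=[\Gamma_\tau]_{12}\in\cH_{\mathrm s}.
\]
The formula $(1+e^{s/T})^{-1}=\frac12+T\sum_n(i\omega_n-s)^{-1}$ and the resolvent identity give $\|\alpha_\tau-\alpha_{\tau'}\|\le C\|\tau-\tau'\|$. For $\|\tau\|_\infty\le T$ they also give, with $S_n=G_n\tau$,
\begin{equation}\label{series}
\alpha_\tau=2T\sum_n\sum_{j\ge0}(-4)^j(S_n\bar S_n)^jS_n\bar G_n=L\tau-\cN(\tau)+O(\|\tau\|_\infty^4\|\tau\|).
\end{equation}
Here $\cN(\tau)=8T\sum_nS_n\bar S_nS_n\bar G_n$ and
\[
L=2T\sum_nG_xG_y^*=\ell(\h_x,\h_y),\qquad \ell(s,t)=\frac{\tanh(s/2T)+\tanh(t/2T)}{s+t}.
\]
We define $\cQ_T(\sigma)=\la\sigma,(K_T(\h_x)-V)\sigma\ra$ and
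\[
\Omega(\tau)=-2\int_0^1\Re\la\tau,\alpha_{s\tau}\ra\,ds,\qquad \cJ(\tau)=\Omega(\tau)+2\Re\la\tau,\alpha_\tau\ra-\la\alpha_\tau,V\alpha_\tau\ra.
\]

\begin{prop}[Variational bounds]\label{var}
Let $T>0$. Then $\FB(h,T)\le\cJ(\tau)$, and $\frac d{dt}\cJ(\tau)=2\Re\la\tau-V\alpha_\tau,\frac d{dt}\alpha_\tau\ra$ along polynomial paths. For admissible $\Gamma$, with $\sigma=\alpha-\alpha_\tau$ and $\kappa^{-1}=1+4\|\tau\|_\infty^2/(\pi T)^2$,
\begin{align}
\cF(\Gamma)-\cF(\Gamma_0)&\ge\cJ(\tau)+2\Re\la\sigma,\tau-V\alpha_\tau\ra+\kappa\cQ_T(\sigma)-(1-\kappa)\la\sigma,V\sigma\ra,\label{v1}\\
\cF(\Gamma)-\cF(\Gamma_0)&\ge\cQ_T(\alpha)+\tfrac{4T}5\|\alpha\|_4^4.\label{v2}
\end{align}
\end{prop}

Inequality \eqref{v2} is due to \cite{FHSS12}. In the rest of this section $T=\Tc(1-Dh^2)$ with $|D|\le D_0$, unless stated otherwise. We put
\[
m_0(\psi)=(\cL-D\Lambda_2)\psi+2\Lambda_3|\psi|^2\psi .
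\]

\subsection{Smooth fields}

Let $\mathcal A\subset\cH$ be the space on which all norms $|f|_k=\|\la r\ra^k(1+\Pi_0^2)^{k/2}f\|$ are finite. By \eqref{schur} and the Sobolev inequality in $Y$, we have $\|\Op f\|_\infty\le C|f|_2$.

\begin{prop}[Structure of $\alpha_\tau$]\label{calc}
Let $A,W$ be smooth and let $T$ range over a compact subset of $(0,\infty)$. There are continuous polynomial maps $\mathsf a_j$ on the even elements of $\mathcal A$, smooth in $T$, with $\mathsf a_0=K_T(\h_0)^{-1}$ and the following property. For each $l$ there is $k$ such that, for bounded $|d|_k$,
\[
\alpha_{h\Op(d)}=\sum_{j<l}h^{2j+1}\Op(\mathsf a_j(d))+O(h^{2l+1}|d|_k)\quad\text{in }\cH.
\]
The maps $\mathsf a_j$ preserve locality, and each factor $h$ in this formula accounts for one unit of weight.
\end{prop}

Define the isometries $I_0\psi=\psi\otimes\alpha_*$ and $I\psi=\Op(\psi\otimes\alpha_*)$. They satisfy $\|I-I_0\|\le Ch^2$.

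\begin{thm}[Calculation of the energy]\label{energy}
Let $A,W$ be smooth. There are even local symbols $d_j,f_j$ of weight $2j+1$ and linear combinations $m_j$ of monomials of weight $2j+3$ with the following properties. We have $d_0=\psi\otimes v_*$, $f_0=I_0\psi$, $\la\alpha_*,f_j\ra_r=0$ for $j\ge1$, and $m_0$ is as above. Put
\[
\cE_j(\psi)=2\int_0^1\Re\la\psi,m_j(t\psi)\ra\,dt,\quad m^{(N)}=\sum_{j\le N}h^{2j}m_j,\quad \tau=\tau_N(\psi)=\sum_{j\le N+1}h^{2j+1}\Op(d_j).
\]
For each $N$ there is $k$ such that, for smooth $\psi$ with bounded $H^k$-norm,
\begin{align}
\alpha_\tau&=\textstyle\sum_{j\le N+1}h^{2j+1}\Op(f_j)+O(h^{2N+5}\|\psi\|_{H^k}),\label{e1}\\
\tau-V\alpha_\tau&=h^3I\,m^{(N)}(\psi)+O(h^{2N+5}\|\psi\|_{H^k}),\label{e2}\\
\cJ(\tau)&=h^4\cE^{(N)}(\psi)+O(h^{2N+6}\|\psi\|_{H^k}^2).\label{e3}
\end{align}
\end{thm}

\subsection{Fields of low regularity}

Errors will be measured against the norm
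\[
\tn\sigma=\inf_{\phi\in H^1\mg}\bigl(\|\sigma-I_0\phi\|+h\|\phi\|_{H^1}\bigr)\ge ch\|\sigma\|.
\]

\begin{prop}\label{crit}
Let $A\in L^3$ and $W\in L^{3/2}$. Let $\psi$ be smooth and $\tau=h\psi\otimes v_*$. Then $\alpha_\tau=hI_0\psi+O(h^2)$ and $\cJ(\tau)=h^4\cE_0(\psi)+o(h^4)$. Uniformly for $\varsigma=I_0\phi+h\xi$ with $\|\phi\|_{H^1}+\|\xi\|$ bounded,
\begin{equation}\label{weak}
\la\varsigma,\tau-V\alpha_\tau\ra=h^3\la\phi,m_0(\psi)\ra+o(h^3).
\end{equation}
\end{prop}

For smooth $A$ we have $\Theta=h^2\Theta_2+O(h^4)$ with $\Theta_2=-\frac14\sum r_ir_j\partial_iA_j$. The monomials in $d_1$ are $\Pi_i\Pi_j\psi$, $B_i\psi$, $W\psi$, $D\psi$ and $|\psi|^2\psi$. Hence
\[
\tilde\tau(\psi)=h\psi\otimes v_*+h^3t,\qquad t=d_1+i\Theta_2d_0,
\]
makes sense for $(A,W,\psi)\in H^1\times L^2\times H^2\mg$. By \eqref{schur}, $\|h^3t\|_\infty\le Ch^{3/2}$.

\begin{prop}\label{second}
The functional $\cE_1$ extends continuously to $H^1\times L^2\times H^2\mg$. For $A\in H^1$, $W\in L^2$ and $\tau=\tilde\tau(\psi)$, uniformly for $\psi$ in compact subsets of $H^2\mg$,
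\begin{gather*}
\alpha_\tau=hI_0\psi+O(h^3),\qquad \cJ(\tau)=h^4\cE_0(\psi)+h^6\cE_1(\psi)+o(h^6),\\
|\la\sigma,\tau-V\alpha_\tau-h^3I_0m_0(\psi)\ra|\le o(h^3)\tn\sigma\qquad\text{for all }\sigma\in\cH_{\mathrm s}.
\end{gather*}
\end{prop}

\subsection{The upper bounds}

The upper bounds in \eqref{main} and in Theorem \ref{T2} follow from $\FB\le\cJ(\tau)$ and the three preceding statements. For Theorem \ref{T2}(a) we use that smooth functions are dense in $H^1\mg$. For part (b) we use that $\cL$ has domain $H^2\mg$, so that $\mathcal M$ is compact in $H^2\mg$.

\section{Proofs of the Results in Section \ref{s:trial}}\label{s:proofs}

\subsection{Proof of Proposition \ref{var}}

First compress all operators to the range of $\chi_E\oplus\bar\chi_E$, which has finite dimension in each Bloch--Floquet fiber. There
\[
\cF(\Gamma)+\la\alpha,V\alpha\ra-2\Re\la\tau,\alpha\ra=\tfrac12\Tr H_\tau\Gamma+\tfrac T2\Tr[\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)]+\tfrac12\Tr\h .
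\]
The right side is minimal at $\Gamma_\tau$, and the derivative of its minimum with respect to $\tau$ is $-2\Re\la\cdot,\alpha_\tau\ra$. So the minimum is $\cF(\Gamma_0)+\Omega(\tau)$, and $\Omega$ has this derivative. The excess over the minimum is $T/2$ times the relative entropy of $\Gamma$ and $\Gamma_\tau$. By the inequality of \cite[Lemma~1]{FHSS12}, which is Klein's inequality applied to a scalar bound, the excess is at least
\begin{equation}\label{klein}
\tfrac12\Tr K_T(H_\tau)(\Gamma-\Gamma_\tau)^2+\tfrac{2T}3\Tr[\Gamma(1-\Gamma)-\Gamma_\tau(1-\Gamma_\tau)]^2 .
\end{equation}

For $\tau=0$, \eqref{klein} is at least $\la\alpha,K_T(\h_x)\alpha\ra+2Tx^2+\frac{4T}3y^2$, where $x=\|\gamma-\gamma_0\|_2$ and $y=\|\gamma(1-\gamma)-\gamma_0(1-\gamma_0)-\alpha\alpha^*\|_2$. Since $x+y\ge\|\alpha\|_4^2$, we obtain \eqref{v2}.

For general $\tau$ we use
\begin{equation}\label{Kinv}
K_T(s)^{-1}=2T\sum_n\frac1{\omega_n^2+s^2}=2T\sum_n\frac i{\omega_n}\frac1{i\omega_n-s}
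\end{equation}
and $[(i\omega_n-H_\tau)^{-1}]_{11}=G_n+4G_n\tau[(i\omega_n-H_\tau)^{-1}]_{22}\bar\tau G_n$. They give $[K_T(H_\tau)^{-1}]_{11}\le\kappa^{-1}K_T(\h)^{-1}$. Insert $w'=(\kappa K_T(\h)w_1,0)$ into
\[
\la w,K_T(H_\tau)w\ra\ge2\Re\la w,w'\ra-\la w',K_T(H_\tau)^{-1}w'\ra .
\]
The result is $K_T(H_\tau)\ge\kappa K_T(\h)\oplus0$. In the same way $K_T(H_\tau)\ge0\oplus\kappa K_T(\bar\h)$. We apply these bounds to the second and first column of $\Gamma-\Gamma_\tau$, respectively. They show that \eqref{klein} is at least $\kappa\la\sigma,K_T(\h_x)\sigma\ra$. Substituting $\alpha=\alpha_\tau+\sigma$ gives \eqref{v1}.

It remains to let $E\to\infty$. We have $\chi_E\tau\bar\chi_E\to\tau$ in $\cH$, so $\alpha_\tau$, $\Omega$, $\cJ$ and the derivative of $\Omega$ converge. The states $\Gamma^E$ with entries $\chi_E\gamma\chi_E$ and $\chi_E\alpha\bar\chi_E$ converge strongly to $\Gamma$. Their kinetic and interaction energies converge. Fatou's lemma for the entropy then gives $\limsup\cF(\Gamma^E)\le\cF(\Gamma)$. The remaining positive terms in \eqref{v1} and \eqref{v2} are lower semicontinuous. Finally, the compressed Gibbs states are admissible, which yields $\FB\le\cJ(\tau)$. \qed

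\subsection{Proof of Proposition \ref{calc}}

\emph{Step 1: resolvents.} Put $\tilde\A(x,y)=\int_0^1tB(y+t(x-y))\wedge(x-y)\,dt$. By \cite[Lemma~4.5]{DHM2}, $\nabla_x\Phi(x,y)=-\A(x)+\tilde\A(x,y)$. Since $\Phi$ is antisymmetric and $\nabla_x=\nabla_r+\frac h2\nabla_Y$, we get $\h_x\Op(f)=\Op(\mathsf h_hf)$ with
\begin{align*}
\mathsf h_h&=\bigl(p+\tfrac h2\Pi+h\,\mathsf c(Y,hr)\bigr)^2+h^2W(Y+\tfrac{hr}2)-\mu,\\
\mathsf c(Y,z)&=\tilde\A(Y+\tfrac z2,Y)-\tfrac12\tilde\A(Y,Y+\tfrac z2)-\tfrac12\tilde\A(Y,Y-\tfrac z2).
\end{align*}
Note that $\cR\mathsf h_h\cR=\mathsf h_{-h}$. Taylor's formula gives $\mathsf h_h\sim\h_0+\sum_{j\ge1}h^j\mathsf h^{(j)}$, where
\begin{equation}\label{h12}
\mathsf h^{(1)}=p\cdot\Pi,\qquad\mathsf h^{(2)}=\tfrac14\Pi^2+W+\tfrac12(B\wedge r)\cdot p .
\end{equation}
The $\mathsf h^{(j)}$ and the Taylor remainders are differential operators of order at most one in $r$. Their coefficients are smooth, periodic in $Y$ and polynomially bounded in $r$.

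Let $\mathsf g^{(0)}=g_n$ and $\mathsf g^{(j)}=g_n\sum_{i=1}^j\mathsf h^{(i)}\mathsf g^{(j-i)}$. By \eqref{res}, $\mathsf g^{(j)}$ and $p\,\mathsf g^{(j)}$ are continuous on $\mathcal A$, with bounds $O(\omega^{-1})$ and $O(\omega^{-1/2})$. Hence $(i\omega_n-\mathsf h_h)\sum_{j<l}h^j\mathsf g^{(j)}f=f+O(h^l|f|_k)$ for some $k$, uniformly in $n$. Applying $G_x$ gives
\begin{equation}\label{wkb}
G_x\Op(f)=\sum_{j<l}h^j\Op(\mathsf g^{(j)}f)+O(h^l\omega^{-1}|f|_k).
\end{equation}
The same holds for $G_y^*$, with $h$ and $\omega_n$ replaced by $-h$ and $-\omega_n$.

\emph{Step 2: products.} With $Z_1=\frac{s_2+s_3}2$, $Z_2=\frac{s_3-s_1}2$ and $Z_3=-\frac{s_1+s_2}2$, we have
\begin{equation}\label{triple}
\sigma_1\bar\sigma_2\sigma_3(Y,r)=\iint_{s_1+s_2+s_3=r}\sigma_1(Y+hZ_1,s_1)\,\overline{\sigma_2(Y+hZ_2,s_2)}\,\sigma_3(Y+hZ_3,s_3).
\end{equation}
Insert $\sigma_i=\Op(f_i)$ and $f(Y+z)=e^{-2i\Phi(Y,Y+z)}(e^{iz\cdot\Pi}f)(Y)$. The product becomes $\Op$ of
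\[
\iint_{s_1+s_2+s_3=r}e^{i\vartheta}\,(e^{ihZ_1\cdot\Pi}f_1)(Y,s_1)\,\overline{(e^{ihZ_2\cdot\Pi}f_2)(Y,s_2)}\,(e^{ihZ_3\cdot\Pi}f_3)(Y,s_3).
\]
The phase $\vartheta$ is an integer combination of line integrals of $\A$ along segments whose endpoints cancel. By Stokes' theorem it is a combination of fluxes of $B$ through triangles. Each has one vertex at $Y$, and the other two are displaced from $Y$ by linear functions of $hs_1,hs_2,hs_3$. Taylor's formula and Young's inequality therefore expand the product in powers of $h$, with remainder $O(h^l\prod|f_i|_k)$. The coefficients are continuous real-trilinear maps on $\mathcal A$.

\emph{Step 3: summation.} The terms of \eqref{series} with $j\ge l$ sum to $O(h^{2l+1}|d|_k)$. In each of the others, replace the factors $S_n$ one at a time by their expansions \eqref{wkb}. Estimate the error in $\cH$ and all other factors in operator norm. Then apply Step 2 repeatedly, and finally \eqref{wkb} for $G_y^*$. All coefficients and remainders are $O(\omega^{-2})$, as are the $T$-derivatives of the coefficients. So we can sum over $n$.

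In Steps 1 and 2, the coefficient of $h^j$ multiplies the parity in $r$ by $(-1)^j$. It acts on the $Y$-dependence only through $\Pi$ and derivatives of $B$ and $W$, with total weight $j$. This gives the statement on locality. It also shows that the coefficient of $h^{j+1}$ in the expansion of $\alpha_{h\Op(d)}$ has parity $(-1)^j$. Since $\alpha_\tau$ and $\Theta$ are even, the terms with odd $j$ vanish. \qed

\subsection{Proof of Theorem \ref{energy}}\label{s:rec}

Put $\epsilon=h^2$ and $T=\Tc(1-D\epsilon)$. Insert a formal series $d=\sum\epsilon^jd_j$ with $d_0=\psi\otimes v_*$ into $\sum\epsilon^j\mathsf a_j$. Re-expansion gives $\sum\epsilon^j(K^{-1}d_j+s_j)$, where $s_0=0$ and $s_j$ depends only on $d_0,\dots,d_{j-1}$. For $j\ge1$ define
\[
m_{j-1}=-\la v_*,s_j\ra_r,\qquad (K-V)k_j=Vs_j+I_0m_{j-1},\qquad f_j=k_j+s_j,\qquad d_j=Kk_j .
\]
The right side of the second equation is orthogonal to $\alpha_*$. Zero is an isolated eigenvalue of $K-V$, so the equation is solvable. We fix the solution by $\la\alpha_*,f_j\ra_r=0$. Then $d_j=Vf_j+I_0m_{j-1}$. By Section \ref{s:pre} and induction, all these objects are local and have the stated weights. Proposition \ref{calc} now gives \eqref{e1} and \eqref{e2}.

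We check that $-\la v_*,s_1\ra_r$ is the function $m_0$ defined earlier. The last term in \eqref{h12} annihilates radial functions, and $p\cdot\Pi$ commutes with $g_n$. At $s=p^2-\mu$ and $T=\Tc$, the Fourier transform of $s_1$ in $r$ is therefore $\hat v_*$ times
\begin{multline*}
\frac{d\,\ell(s,s)}{ds}\bigl(\tfrac14\Pi^2+W\bigr)\psi+\tfrac12\partial_t^2\ell(s+t,s-t)\big|_{t=0}(p\cdot\Pi)^2\psi\\
-DT\partial_T\ell(s,s)\,\psi-8T\sum_n\frac{\hat v_*^2\,|\psi|^2\psi}{(\omega_n^2+s^2)^2}.
\end{multline*}
With $z=\beta s$, the four coefficients are $-\beta^2\varphi_1(z)$, $-\frac12\beta^3\varphi_2(z)$, $\frac12D\beta\cosh^{-2}(z/2)$ and $-2\beta^3\hat v_*^2\varphi_1(z)/z$. The angular average of $(p\cdot\Pi)^2$ is $p^2\Pi^2/3$. This gives $m_0$, and hence $\cE_0$.

Finally, let $\alpha_t=\alpha_{\tau_N(t\psi)}$. Then $\|\partial_t\alpha_t\|\le Ch\|\psi\|_{H^k}$. By Proposition \ref{var} and \eqref{e2},
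\[
\cJ(\tau)=2h^3\int_0^1\Re\la m^{(N)}(t\psi),\partial_tI^*\alpha_t\ra\,dt+O(h^{2N+6}\|\psi\|^2_{H^k}).
\]
By \eqref{e1}, $I^*\alpha_t=ht\psi+O(h^{2N+5}\|\psi\|_{H^k})$. An integration by parts in $t$ for the remainder proves \eqref{e3}. \qed

\subsection{Proof of Proposition \ref{crit}}

We shall use an identity that follows by expanding both sides. For $\varrho\in\cH_{\mathrm s}$ and $\eta_s=\alpha_{s\tau}-s\varrho$,
\begin{equation}\label{Jid}
\cJ(\tau)=2\int_0^1\Re\bigl[\la\varrho,s\tau-V\alpha_{s\tau}\ra+\la\tau-V\varrho,\eta_1-\eta_s\ra\bigr]ds-\la\eta_1,V\eta_1\ra .
\end{equation}

\emph{Step 1: product kernels.} On $\cH$, the magnetic momentum in $x$ is $p+\theta$, where
\[
\theta=\tfrac h2\Pi_0+\tfrac{h^2}4b\wedge r+hA(Y+\tfrac{hr}2).
\]
Thus $\cU:=\h_x-\h_0=(p+\theta)\cdot\theta+\theta\cdot p+h^2W(Y+\frac{hr}2)$. Write $[v]=\|\la r\ra v\|+\|\la r\ra\nabla v\|$. H\"older's inequality gives $\|a_h(\phi\otimes v)\|\le h\|a\|_3\|\phi\|_6\|v\|$. Together with \eqref{form} this yields
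\begin{equation}\label{U}
\|\cU(\phi\otimes v)\|_-\le Ch\|\phi\|_{H^1}[v].
\end{equation}
Since $G_x(\phi\otimes v)-\phi\otimes gv=G_x\cU(\phi\otimes gv)$, we conclude from \eqref{res} that
\begin{equation}\label{R}
G_x(\phi\otimes v)=\phi\otimes gv+h\xi,\qquad \omega\|\xi\|+\omega^{1/2}\|\xi\|_+\le C\|\phi\|_{H^1}\|\la r\ra v\|.
\end{equation}
The same holds for $G_x^*$ and, after reflection, in the variable $y$. Once $h$ is small, the constants depend on the fields only through $\|A\|_3$ and $\|W\|_{3/2}$.

Two applications of \eqref{R} give $(1-LV)\varsigma=O(h)$. Using also \eqref{triple}, we obtain
\begin{equation}\label{N1}
\cN(\psi\otimes v_*)=|\psi|^2\psi\otimes n_*+O(h),\qquad \hat n_*=8\Tc\sum_n\frac{\hat v_*^3}{(\omega_n^2+(p^2-\mu)^2)^2},
\end{equation}
where $\la v_*,n_*\ra=2\Lambda_3$. In particular $\alpha_\tau=hI_0\psi+O(h^2)$.

\emph{Step 2: a form estimate.} Let $(A',W')$ be a second pair of potentials, and put $\delta=\|A-A'\|_3+\|W-W'\|_{3/2}\le1$. Let $\sigma_i=\phi_i\otimes v_i+h\xi_i$ with $v_i$ even, and put $\nu_i=\|\phi_i\|_{H^1}[v_i]+\|\xi_i\|_+$. We claim that
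\begin{equation}\label{diff}
|\la\sigma_1,(\h_x-\h_x')\sigma_2\ra|\le C\delta h^2\nu_1\nu_2 .
\end{equation}
Write $\h-\h'=\pi_0\cdot a_h+a_h\cdot\pi_0+h^2w(hx)$, where $a=A-A'$ and $\|w\|_{3/2}\le C\delta$. For every periodic $\tilde a$ we have $\|\tilde a_h\sigma_i\|\le Ch\|\tilde a\|_3\nu_i$. With $\tilde a=|w|^{1/2}$, this bounds the term containing $w$.

In $\la a_h\sigma_1,\pi_0\sigma_2\ra$ we replace $\pi_0\sigma_2$ by $\phi_2\otimes pv_2$, from which it differs by $O(h\nu_2)$. We then move $a_h$ to the right and drop $h\xi_1$. Both errors are $O(\delta h^2\nu_1\nu_2)$. What remains is
\[
h\int dr\,(\bar v_1pv_2)(r)\cdot\fint_Qa(Y)\,(\bar\phi_1\phi_2)(Y-\tfrac{hr}2)\,dY .
\]
As $\bar v_1pv_2$ is odd, we may subtract the value of the inner integral at $r=0$. The bound $\|\nabla(\bar\phi_1\phi_2)\|_{3/2}\le C\|\phi_1\|_{H^1}\|\phi_2\|_{H^1}$ then supplies the missing factor $h$. The adjoint term is treated in the same way, and \eqref{diff} follows.

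\emph{Step 3: approximation.} We have
\[
L-L'=2T\sum_n\bigl[G_x(\h_x-\h_x')G_x'G_y^*+G_y^*(\h_y-\h_y')G_y'^*G_x'\bigr].
\]
By \eqref{R}, the kernels $\sigma_1=G_x^*V\varsigma$ and $\sigma_2=G_x'G_y^*(\psi\otimes v_*)$ are of the form in Step 2, with $\nu_1\le C\omega^{-1/2}$ and $\nu_2\le C\omega^{-3/2}$. The second summand is analogous after reflection. Hence
\begin{equation}\label{Lip}
|\la V\varsigma,(L-L')(\psi\otimes v_*)\ra|\le C\delta h^2 .
\end{equation}

Now let $A',W'$ be smooth. The linear part of Proposition \ref{calc} and the computation of $m_0$ give
\[
\la V\varsigma,(1-L'V)I'\psi\ra=h^2\la\phi,(\cL'-D\Lambda_2)\psi\ra+O(h^3).
\]
Replacing $I'$ by $I_0$ changes the left side by $\la(1-L'V)\varsigma,V(I_0-I')\psi\ra=O(h^3)$. Also, $\la\phi,(\cL-\cL')\psi\ra=O(\delta)$. We use \eqref{Lip} and let first $h$ and then $\delta$ tend to zero. The result is
\begin{equation}\label{W1}
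\la V\varsigma,(1-LV)I_0\psi\ra=h^2\la\phi,(\cL-D\Lambda_2)\psi\ra+o(h^2).
\end{equation}
With \eqref{series} and \eqref{N1} this proves \eqref{weak}, also for $s\psi$ uniformly in $s\in[0,1]$.

Take $\varrho=hI_0\psi$ in \eqref{Jid}, so that $\tau=V\varrho$. The case $\phi=0$ of \eqref{weak} gives $\|V\eta_1\|=o(h^2)$, while $\|\eta_1\|=O(h^2)$. The formula for $\cJ$ follows. \qed

\subsection{Proof of Proposition \ref{second}}

We call $(A,W,\psi,\phi)\in H^1\times L^2\times H^2\mg\times H^2\mg$ the data. In this proof, $O(\cdot)$ bounds both a remainder and its Lipschitz constant on bounded sets of data. The Lipschitz bounds need no separate argument, for the following reason. Each remainder is a sum of products of resolvents and of explicit polynomials in the data. A polynomial of given degree that is bounded on a ball is Lipschitz, with a comparable constant, on the ball of half the radius. By \eqref{form}, $G-G'$ obeys \eqref{res} with an extra factor $C\delta$. So we can change the factors one at a time.

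We first prove
\begin{align}
L(\psi\otimes v_*)&=I_0\psi+O(h^2),\label{i}\\
\la\phi\otimes v_*,(1-LV)I_0\psi\ra&=h^2\la\phi,(\cL-D\Lambda_2)\psi\ra+O(h^4),\label{ii}\\
\la\phi\otimes v_*,\cN(\psi\otimes v_*)\ra&=2\Lambda_3\la\phi,|\psi|^2\psi\ra+O(h^2).\label{iii}
\end{align}

\emph{Step 1: proof of \eqref{i}.} A \emph{two-term kernel} is a finite sum $s=\psi_0\otimes v_0+h\sum\psi_i\otimes v_i$. Here $\psi_0\in H^2\mg$ and $\psi_i\in H^1\mg$ are polynomials in the data, $v_0$ is an even profile, and the $v_i$ are odd profiles. Its size $|s|$ is a sufficiently high weighted $L^2$-norm of the profiles.

We have $\|A(\cdot+z)-A\|_2\le|z|\|A\|_{H^1}$ and $\psi_0\in L^\infty$, and $\operatorname{div}A,|A|^2,W\in L^2$. Expanding $\cU$ therefore gives $\|(\cU-hp\cdot\Pi)(\psi_0\otimes v)\|\le Ch^2[\la r\ra v]$. Put
\[
\hat s=gs+h\,g\,(p\cdot\Pi)\,g\,(\psi_0\otimes v_0).
\]
This is a two-term kernel of size $O(|s|/\omega)$. Applying \eqref{U} to its odd part, we find
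\begin{equation}\label{two}
G_xs=\hat s+G_xe,\qquad e=s-(i\omega_n-\h_x)\hat s,\qquad\|e\|_-=O(h^2\omega^{-1/2}|s|).
\end{equation}
Using this in $y$ and then in $x$ gives $L(\psi\otimes v_*)=\psi\otimes K_T(\h_0)^{-1}v_*+h\cdot(\text{odd})+O(h^2)$. The left side is even, and \eqref{i} follows.

\emph{Step 2: proof of \eqref{ii}.} Let $s'$ be a second two-term kernel, and let $\hat s',e'$ be defined by \eqref{two} for $G_x^*$. Then
\[
\la s',G_xs\ra=\la s',\hat s\ra+\la\hat s',s\ra-\la\hat s',(i\omega_n-\h_0)\hat s\ra+\la\hat s',\cU\hat s\ra+\la e',G_xe\ra .
\]
The last term is $O(h^4|s||s'|/\omega)$. The others are even functions of $h$, because conjugation by $\cR$ amounts to $h\mapsto-h$.

Written as a quadratic form, $\la\hat s',\cU\hat s\ra$ is a polynomial in $h$ plus terms $h^j\int w(r)\Xi(hr)\,dr$. Here $w$ is a product of profiles, of at most one gradient of a profile, and of powers of $r$, and $\Xi(z)=\fint q(Y+\frac z2)\chi(Y)\,dY$. Let $l\in\{0,1,2\}$ be the number of odd parts involved. The possible cases are:
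\begin{center}
\begin{tabular}{llll}
origin&$j$&$q$&$\chi$\\\hline
$A\cdot p$&$1+l$&$H^1$&$H^{2-l}$\\
$A\cdot\Pi_0$&$2+l$&$H^1$&$H^{1-l}$\\
$|A|^2+W$&$2+l$&$L^2$&$H^{2-l}$\\
$A\cdot(b\wedge r)$&$3+l$&$H^1$&$H^{2-l}$
\end{tabular}
\end{center}
In each case $\Xi$ has $\max(4-j,0)$ bounded continuous derivatives. Taylor's formula and evenness give $\la s',G_xs\ra=c_0+c_2h^2+O(h^4|s||s'|/\omega)$.

Now take $s'=\phi\otimes v_*$ and $s=\psi\otimes v_*$, and let $\hat s$ denote the approximation of $G_y^*s$. Then
\[
\la G_x^*s',G_y^*s\ra=\la s',G_x\hat s\ra+\la\hat s',G_y^*s\ra-\la\hat s',\hat s\ra+O(h^4\omega^{-2}).
\]
We expand each term as above, sum over $n$, and expand in $T-\Tc$. The left side of \eqref{ii} becomes $c_0+c_2h^2+O(h^4)$, with coefficients that are continuous in the data. Equation \eqref{W1} identifies them for smooth $\psi$, and hence in general.

\emph{Step 3: proof of \eqref{iii}.} The left side equals $8T\sum_n\Tr\bar S_\phi S_\psi\bar S_\psi S_\psi$, where $S_\psi=G(\psi\otimes v_*)$. Put $S^0_\psi=\psi\otimes gv_*$. Both operators have norm $O(1/\omega)$. By \eqref{two},
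\[
S_\psi-S^0_\psi=h\cdot(\text{odd})+O(h^2/\omega)\quad\text{in }\cH .
\]
So the terms with two or more such differences are $O(h^2\omega^{-4})$.

Since $H^2$ is an algebra, Taylor's formula in \eqref{triple} gives, with $w=gv_*$,
\[
S^0_{\psi_1}\overline{S^0_{\psi_2}}S^0_{\psi_3}=\psi_1\bar\psi_2\psi_3\otimes(w*\bar w*w)+h\cdot(\text{odd})+O(h^2\omega^{-3}).
\]
By cyclicity and parity, the terms with one difference are $O(h^2\omega^{-4})$ as well. For the same reason, the term with no difference is $\la\phi,|\psi|^2\psi\ra\int|\hat w|^4\frac{dp}{(2\pi)^3}+O(h^2\omega^{-4})$. Summation proves \eqref{iii}.

\emph{Step 4: conclusion.} By \eqref{series}, for $s\in[0,1]$,
\[
\alpha_{s\tau}=shL(\psi\otimes v_*)+sh^3Lt-s^3h^3\cN(\psi\otimes v_*)+O(h^5).
\]
We use \eqref{i}--\eqref{iii}, and also \eqref{i} with $\phi$ in place of $\psi$ for the term containing $t$. This gives
\begin{equation}\label{B}
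\alpha_{s\tau}=shI_0\psi+O(h^3),\qquad\la I_0\phi,s\tau-V\alpha_{s\tau}\ra=h^3\la\phi,m_0(s\psi)\ra+O(h^5).
\end{equation}
Then \eqref{Jid} with $\varrho=hI_0\psi$ yields $\cJ(\tau)=h^4\cE_0(\psi)+O(h^6)$.

Put $\zeta=\tau-V\alpha_\tau-h^3I_0m_0(\psi)$. We have shown that $h^{-6}(\cJ(\tau)-h^4\cE_0)$ and $h^{-3}\zeta$ are Lipschitz on bounded sets of data, uniformly in $h$. For smooth data, $\tau=\tau_1(\psi)+O(h^5)$. By Theorem \ref{energy} and the formula for the derivative of $\cJ$, the two quantities then converge to $\cE_1$ and $0$. Smooth data are dense. So $\cE_1$ extends continuously, and the convergence is uniform on compact sets.

Finally, $|\la I_0\phi,\zeta\ra|$ is bounded by $o(h^3)\|\phi\|$ and, by \eqref{B}, also by $Ch^5\|\phi\|_{H^2}$. Interpolation bounds it by $o(h^4)\|\phi\|_{H^1}$. Together with $\|\zeta\|=o(h^3)$, this is the last claim. \qed

\section{The Structure of Low-Energy States}\label{s:low}

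The next theorem replaces the a priori bounds of \cite[Section~5]{DHM1} and \cite[Section~5]{DHM2}. The mollification in its proof is in the spirit of \cite{BBM}.

\begin{thm}\label{coer}
Let $A\in L^3$ and $W\in L^{3/2}$. For small $h$ and all $\sigma\in\cH_{\mathrm s}$,
\[
\cQ_{\Tc}(\sigma)\ge c\tn\sigma^2-Ch^2\|\sigma\|^2 .
\]
\end{thm}

As $0<\partial_TK_T\le2$, the same holds for $\cQ_T$ when $T\ge\Tc(1-D_0h^2)$, with $C$ depending on $D_0$.

\begin{proof}
Let $U=e^{ihr\cdot\Pi_0/2}$, so that $u_Y(r):=(U\sigma)(Y,r)=e^{ihr\cdot(b\wedge Y)/2}\sigma(Y+\frac{hr}2,r)$. Up to the phase, this is the function $x\mapsto\sigma(x,y)$ at $y=Y/h$. Therefore
\[
\cQ_{\Tc}(\sigma)=\fint_Q\la u_Y,(K_Y-V)u_Y\ra\,dY,\qquad K_Y=K_{\Tc}\bigl((p+a)^2+w-\mu\bigr),
\]
where $a(r)=\frac{h^2}2b\wedge r+hA(Y+hr)$ and $w(r)=h^2W(Y+hr)$. Define
\[
e(Y)=\int(|a|^2+|w|)\la r\ra^{-6}\,dr .
\]
Split $|A|^2+|W|$ into a bounded function and a function of $L^{3/2}$-norm at most $\delta$. Minkowski's inequality, and H\"older's inequality on unit cubes in $r$, give
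\begin{equation}\label{esplit}
e\le C_\delta h^2+e_1,\qquad\|e_1\|_{3/2}\le C\delta h^2,\qquad\|e_1\|_\infty\le C\delta .
\end{equation}
In particular $\sup e\to0$ as $h\to0$.

\emph{Step 1: a gap.} We claim that $K_Y-V\ge c$ on $\alpha_*^\perp$, uniformly in $Y$ and small $h$. Otherwise there are $h_k\to0$, points $Y_k$ and unit vectors $u_k\perp\alpha_*$ with $\limsup\la u_k,(K_{Y_k}-V)u_k\ra\le0$. Then $K_{Y_k}^{1/2}u_k$ is bounded, and $u_k$ is bounded in $H^1_{\mathrm{loc}}$. Pass to weak limits $u_k\rightharpoonup u$ and $K_{Y_k}^{1/2}u_k\rightharpoonup u'$. We have $\la u_k,Vu_k\ra\to\la u,Vu\ra\ge2\Tc$, so $u\ne0$.

Since $\sup e\to0$, the operators $(p+a)^2+w$ converge to $p^2$ in the strong resolvent sense. This follows by applying the resolvent identity to test functions. Hence $K_{Y_k}^{-1/2}\to K^{-1/2}$ strongly, and $u'=K^{1/2}u$. Thus $\la u,(K-V)u\ra\le0$ with $0\ne u\perp\alpha_*$, contradicting Assumption \ref{asmp}.

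\emph{Step 2: a quasimode.} Let $z=K_Y^{-1}v_*-\alpha_*$ and $v_n=g_nv_*$. By \eqref{res}, $|v_n|+|\nabla v_n|\le C\omega^{-1/2}\la r\ra^{-3}$. Put $\cU_Y=(p+a)\cdot a+a\cdot p+w$, and let $G_{n,Y}=(i\omega_n-\h_0-\cU_Y)^{-1}$. As in \eqref{U}, $\cU_Yv_n$ has norm at most $C(e/\omega)^{1/2}$ in the dual of the form domain of $\h_0+\cU_Y$. By \eqref{Kinv},
\[
z=2\Tc\sum_n\frac i{\omega_n}G_{n,Y}\cU_Yv_n,\qquad\text{so that}\qquad\|z\|\le Ce^{1/2}.
\]
Because $v_*$ is real,
\[
\la v_*,G_{n,Y}\cU_Yv_n\ra=\la\bar v_n,\cU_Yv_n\ra+\la\cU_Y\bar v_n,G_{n,Y}\cU_Yv_n\ra .
\]
The terms linear in $a$ cancel in $\la\bar v_n,\cU_Yv_n\ra$. Thus $|\la v_*,z\ra|\le Ce$.

The function $\varphi=\alpha_*+z$ satisfies $(K_Y-V)\varphi=-Vz$. Hence $\|(K_Y-V)\varphi\|\le Ce^{1/2}$ and $|\la\varphi,(K_Y-V)\varphi\ra|\le Ce$. Write a vector as a multiple of $\varphi$ plus an element of $\alpha_*^\perp$. Step 1 and Cauchy--Schwarz then give, with $P=|\alpha_*\ra\la\alpha_*|$,
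\begin{equation}\label{fiber}
K_Y-V\ge c(1-P)-Ce(Y).
\end{equation}

\emph{Step 3: symmetry.} Put $\chi=I_0^*U\sigma$ and $\mathsf n^2=\|(1-P)U\sigma\|^2+h^2\|\sigma\|^2$. Since $\sigma$ is even and $\cR U\cR=U^{-1}$, we have $\|\sigma-U^{\pm1}I_0\chi\|\le\mathsf n$ for both signs. So the even function $F(r)=\|(e^{ihr\cdot\Pi_0}-1)\chi\|$ satisfies $\int\alpha_*^2F^2\le4\mathsf n^2$.

Choose a bounded set $S$ of positive measure on which $|\alpha_*|\ge c$. Magnetic translations compose up to a phase $O(h^2|r||s|)$. Hence $F(s)\le F(r+s)+F(r)+C\mathsf n$ for $r\in S$ and $|s|\le1$. For small $|s|$ the set $S\cap(S-s)$ has measure at least $|S|/2$, and averaging over it gives $F(s)\le C\mathsf n$. Since $F(ks)\le kF(s)$ for $k\in\mathbb N$, we get $F(r)\le C\la r\ra\mathsf n$ for all $r$.

Let $\phi=\int\zeta(r)e^{ihr\cdot\Pi_0}\chi\,dr$, where $\zeta\in C_c^\infty$ has integral one. Then $\|\phi-\chi\|\le C\mathsf n$. The identity $h\Pi_0e^{ihr\cdot\Pi_0}\chi=(-i\nabla_r+h^2r\wedge b)e^{ihr\cdot\Pi_0}\chi$ gives
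\[
h\Pi_0\phi=i\int\nabla\zeta(r)\,(e^{ihr\cdot\Pi_0}-1)\chi\,dr+O(h^2\|\chi\|).
\]
Moreover, $\|(U-1)I_0\chi\|^2=\int\alpha_*^2F(r/2)^2\,dr\le C\mathsf n^2$. Altogether,
\[
\|\sigma-I_0\phi\|+\|U\sigma-I_0\phi\|+h\|\phi\|_{H^1}\le C\mathsf n .
\]

\emph{Step 4: conclusion.} By \eqref{esplit} and the Sobolev inequality,
\[
\fint e\|u_Y\|^2\le C_\delta h^2\|\sigma\|^2+2\|e_1\|_\infty\|U\sigma-I_0\phi\|^2+2\|e_1\|_{3/2}\|\phi\|_6^2\le C_\delta h^2\|\sigma\|^2+C\delta\mathsf n^2 .
\]
For small $\delta$, \eqref{fiber} yields $\cQ_{\Tc}(\sigma)\ge c\mathsf n^2-Ch^2\|\sigma\|^2$. Since $\tn\sigma\le C\mathsf n$, this is the claim.
\end{proof}

\begin{kor}\label{apriori}
Let $T=\Tc(1-Dh^2)$ with $|D|\le D_0$, and let $\cF(\Gamma)-\cF(\Gamma_0)\le h^4$. Then $\alpha=hI_0\phi+O(h^2)$ with $\|\phi\|_{H^1}\le C$.
\end{kor}

\begin{proof}
Take $E=2\|V\|_\infty+2$. Since $K_T(s)\ge|s|$, every $\sigma$ satisfies
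\begin{equation}\label{cut}
\|\sigma\|^2\le2\|\chi_E\sigma\|^2+\max(\cQ_T(\sigma),0).
\end{equation}
H\"older's inequality gives $\|\chi_E\alpha\|\le C\|\alpha\|_4$. With \eqref{v2} we get $\|\alpha\|^2\le C\|\alpha\|_4^2+h^4$. Theorem \ref{coer} and \eqref{v2} now imply
\[
\tn\alpha^2+\|\alpha\|_4^4\le Ch^2\|\alpha\|_4^2+Ch^4 .
\]
Hence $\tn\alpha\le Ch^2$.
\end{proof}

\section{The Lower Bounds and the Critical Temperature}\label{s:lower}

Let $T=\Tc(1-Dh^2)$ with $|D|\le D_0$. For $\|\tau\|_\infty\le T$, inequality \eqref{v1} and Theorem \ref{coer} give, with $\sigma=\alpha-\alpha_\tau$,
\begin{equation}\label{M}
\cF(\Gamma)-\cF(\Gamma_0)\ge\cJ(\tau)+2\Re\la\sigma,\tau-V\alpha_\tau\ra+c\tn\sigma^2-C(h^2+\|\tau\|_\infty^2)\|\sigma\|^2 .
\end{equation}
We shall also use Agmon's inequality $\|\psi\|_\infty^2\le C\|\psi\|_{H^1}\|\psi\|_{H^2}$.

\subsection{Proof of Theorem \ref{T2}(a)}

Consider states with $\cF(\Gamma)-\cF(\Gamma_0)\le h^4$ along a sequence $h\to0$. By Corollary \ref{apriori}, $\alpha=hI_0\phi_h+O(h^2)$. Along a subsequence, $\phi_h\to\phi$ weakly in $H^1\mg$ and strongly in $L^2\mg$. For smooth $\psi$ we insert $\tau=h\psi\otimes v_*$ into \eqref{M}. Proposition \ref{crit} gives
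\[
\liminf h^{-4}(\cF(\Gamma)-\cF(\Gamma_0))\ge\cE_0(\psi)+2\Re\la\phi-\psi,m_0(\psi)\ra-C(1+\|\psi\|_\infty^2)\|\phi-\psi\|^2,
\]
with $C$ independent of $\psi$.

Take $\psi=\mathbf 1(\Pi_0^2\le M)\phi$ and let $M\to\infty$. Then $\psi\to\phi$ in $H^1\mg$, $\|\psi\|_\infty^2\le CM^{1/2}$ and $\|\phi-\psi\|^2\le C/M$. So the right side tends to $\cE_0(\phi)\ge\EGL$. Together with the upper bound, this proves both claims. \qed

\subsection{Reduction to finitely many modes}

From now on $A\in H^1$ and $W\in L^2$. Let $\cP=\mathbf 1(\cL\le M)$, which has finite rank, and $\cP^\perp=1-\cP$. Let $\mathcal I$ stand for $I_0$ or, if the fields are smooth, for $I$. We assume $Mh^2\le1$. To a state as in Corollary \ref{apriori} we assign
\[
u=h^{-1}\cP\mathcal I^*\alpha .
\]
The corollary shows that $u$ lies in $\mathcal B=\{u\in\ran\cP:\|u\|_{H^1}\le R_1\}$, with $R_1$ independent of $M$. We enlarge $R_1$ so that $\cP\mathcal M$ lies in the interior of $\mathcal B$.

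For $u\in2\mathcal B$, the equation $\cP^\perp m_0(u+w)=0$ with $w\in\ran\cP^\perp$ reads
\[
w=-2\Lambda_3(\cL-D\Lambda_2)^{-1}\cP^\perp|u+w|^2(u+w).
\]
The cubic map is locally Lipschitz from $H^1$ to $L^2$. The operator in front of it has norm $O(M^{-1/2})$ from $L^2$ to $H^1$, and $O(1)$ from $L^2$ to $H^2$. For large $M$, the right side is therefore a contraction on $\{\|w\|_{H^1}\le1\}$. Its fixed point $w_0(u)$ is bounded in $H^2\mg$ uniformly in $M$. It is real analytic in $(u,D)$, and it commutes with multiplication by phases.

We write $\psi_u=u+w_0(u)$. By Agmon's inequality, $\|\psi_u\|_\infty^2\le CM^{1/2}$.

Comparing $\sigma$ with $\mathcal I\phi$ and using $\|\cP^\perp\phi\|\le CM^{-1/2}\|\phi\|_{H^1}$, we find
\[
\|\sigma\|\le\|\cP\mathcal I^*\sigma\|+CM^{-1/2}h^{-1}\tn\sigma .
\]
All trial states below satisfy $\|\tau\|_\infty\le Ch\|\psi_u\|_\infty+C_Mh^{3/2}$. For $h$ small depending on $M$, the last term in \eqref{M} is then bounded in absolute value by $CM^{-1/2}\tn\sigma^2+C_Mh^2\|\cP\mathcal I^*\sigma\|^2$. We now fix $M$ large and obtain
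\begin{equation}\label{M2}
\cF(\Gamma)-\cF(\Gamma_0)\ge\cJ(\tau)+2\Re\la\sigma,\tau-V\alpha_\tau\ra+c\tn\sigma^2-Ch^2\|\cP\mathcal I^*\sigma\|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{T2}(b)}

Take $\mathcal I=I_0$, a state that attains $\FB$ up to $h^7$, and $\tau=\tilde\tau(\psi_u)$. The functions $\psi_u$, $u\in\mathcal B$, form a compact subset of $H^2\mg$. By Proposition \ref{second}, $\cP I_0^*\sigma=O(h^3)$. Since $m_0(\psi_u)\in\ran\cP$, the same proposition and \eqref{M2} give
\[
\FB(h,T)\ge h^4\cE_0(\psi_u)+h^6\cE_1(\psi_u)-Ch^6\|m_0(\psi_u)\|-o(h^6).
\]
In view of the upper bound, every limit point of $\psi_u$ lies in $\mathcal M$, where $m_0=0$. The lower bound follows from $\cE_0(\psi_u)\ge\EGL$ and the continuity of $\cE_1$. \qed

\subsection{Proof of Theorem \ref{T1}}

Let the fields be smooth and $\mathcal I=I$. By elliptic regularity, $w_0$ is analytic with values in every $H^k\mg$. The linearization of $\cP^\perp m_0$ at $\psi_u$ is invertible on $\ran\cP^\perp$, and its inverse gains two derivatives. Comparing powers of $\epsilon=h^2$, we find successively analytic, phase-equivariant maps $w_j(u)\in\ran\cP^\perp$ such that
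\[
\psi_u^N=\psi_u+\sum_{j=1}^N\epsilon^jw_j(u)\qquad\text{satisfies}\qquad\cP^\perp m^{(N)}(\psi_u^N)=O(\epsilon^{N+1}\|u\|).
\]
The function $e_N(u,\epsilon,D)=\cE^{(N)}(\psi_u^N)$ is real analytic and invariant under phases of $u$. Let $R_0$ be a bound for $\|\psi^N_u\|_{H^k}$ on $\mathcal B$, and take $\tau=\tau_N(\psi_u^N)$.

By \eqref{e1}, $\cP I^*\sigma=O(h^{2N+5}\|u\|)$. By \eqref{e2}, $\tau-V\alpha_\tau=h^3I\cP m^{(N)}+O(h^{2N+5}\|u\|)$. Hence
\[
|\la\sigma,\tau-V\alpha_\tau\ra|\le Ch^{2N+8}\|u\|^2+Ch^{2N+4}\|u\|\,\tn\sigma .
\]
Inequality \eqref{M2}, Cauchy--Schwarz and \eqref{e3} now give
\begin{equation}\label{low}
\cF(\Gamma)-\cF(\Gamma_0)\ge h^4e_N(u,h^2,D)-Ch^{2N+6}\|u\|^2+ch^2\|\alpha-\alpha_\tau\|^2 .
\end{equation}
With the upper bound and \eqref{e1}, this proves part (a), where $\psi=\psi_u^N$. It also shows that
\[
h^{-4}\FB(h,T)=\min_{u\in\mathcal B}e_N(u,h^2,D)+O(h^{2N+2}).
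\]

For part (b) we use two facts from real analytic geometry \cite{BM,vdD}. The minimum of an analytic family of functions over a compact semialgebraic set is a continuous subanalytic function of the parameter. For small $\epsilon\ge0$, such a function of one variable is a convergent power series in $\epsilon^{1/q}$ for some $q\in\mathbb N$.

So each $N$ yields such a series. For different $N$ the terms agree below the smaller of the two orders $\epsilon^{N+1}$, since they describe the same function $h^{-4}\FB$. This gives the asymptotic series. Its first two terms are identified by Theorem \ref{T2}(b).

Finally, assume the condition on the Hessian. The minimizers of $e_N(\cdot,0,D)$ are interior points $u$ of $\mathcal B$ with $\psi_u\in\mathcal M$. The Hessian there is a restriction of that of $\cE_0$, so its kernel is $i\R u$. Hence there are finitely many minimizing phase orbits. The implicit function theorem on a transversal slice continues each of them to a local minimum that is analytic in $\epsilon$. The least of finitely many analytic functions coincides with one of them for small $\epsilon\ge0$. So only integer powers of $\epsilon$ occur. \qed

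\subsection{Proof of Theorem \ref{T3}}

In Steps 1--3 we reduce to $T=\Tc(1-Dh^2)$ with $|D|\le D_0$, for a large constant $D_0$. Fix a smooth normalized $\psi$.

\emph{Step 1: high temperatures.} Let $T=\Tc(1+D_0h^2)$, and suppose that $\cQ_T(\sigma)\le0$ for some $0\ne\sigma\in\cH_{\mathrm s}$. We have $\partial_TK_T\ge c$ on bounded sets. By \eqref{cut} and Theorem \ref{coer}, $\cQ_T(\sigma)\ge(cD_0-C)h^2\|\sigma\|^2$. For large $D_0$ this is a contradiction. Since $K_T$ increases with $T$, \eqref{v2} proves (b) for all $T\ge\Tc(1+D_0h^2)$.

\emph{Step 2: low temperatures.} Since $|\h_0|<K$, we have $\la\alpha_*,(|\h_0|-V)\alpha_*\ra<0$. Choose continuous $0\le\chi_\pm\le1$, compactly supported in $\pm(0,\infty)$, such that this remains true for $(\chi_+^2+\chi_-^2)(\h_0)\alpha_*$. Put $\beta_\pm=\chi_\pm(\h_x)\chi_\pm(\h_y)I_0\psi$. These operators are bounded uniformly in $h$. By \eqref{R}, $\h_x$ and $\h_y$ converge to $\h_0$ in the strong resolvent sense. So $\beta_0=\beta_++\beta_-$ satisfies $\la\beta_0,(|\h_x|-V)\beta_0\ra\le-c$ for small $h$.

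With $y(s)=\frac12(1-\sqrt{1-4s})$ and small $t$, define
\[
\alpha=t\beta_0,\qquad\gamma=\mathbf 1(\h\le0)+y(t^2\beta_+\beta_+^*)-y(t^2\beta_-\beta_-^*).
\]
As $y(1-y)=s$, the corresponding $\Gamma$ is an admissible projection. It satisfies $\cF(\Gamma)\le-\Tr\h_--ct^2+Ct^4$. For $T\le\Tc$,
\[
\cF(\Gamma_0)=-\Tr\h_--T\Tr\ln(1+e^{-|\h|/T})\ge-\Tr\h_--CT .
\]
Fixing $t$, we obtain $T_0>0$ such that $\FB(h,T)<0$ for $T\le T_0$ and all small $h$.

\emph{Step 3: intermediate temperatures.} For $T_0\le T\le\Tc$ let $\tau=\Op(\psi\otimes K_T(\h_0)\alpha_*)$. The function $K_T(\h_0)\alpha_*$ is a profile, because $K_T(\h_0)-K$ has a Schwartz symbol. Proposition \ref{calc} gives $L\tau=I\psi+O(h^2)$. Hence
\[
\lim_{t\to0}t^{-2}\cJ(t\tau)=\la\tau,L\tau\ra-\la L\tau,VL\tau\ra=\la\alpha_*,(K_T(\h_0)-K)\alpha_*\ra+O(h^2).
\]
The right side is at most $-c(\Tc-T)+Ch^2$. This proves (a) for $T\le\Tc(1-D_0h^2)$ if $D_0$ is large. We may assume $D_0>|\Dc|$.

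\emph{Step 4: the critical window.} By phase invariance, the quadratic part of $e_N$ in $u$ is $\la u,\mathsf H(\epsilon,D)u\ra$ with a Hermitian analytic matrix $\mathsf H$. At $\epsilon=0$ this matrix is $\cL-D\Lambda_2$ restricted to $\ran\cP$. Moreover,
\[
e_N(u,0,D)-\la u,\mathsf H(0,D)u\ra=\la w_0,(\cL-D\Lambda_2)w_0\ra+\Lambda_3\|\psi_u\|_4^4\ge\Lambda_3\|u\|^4 .
\]
Since $e_N$ is even and analytic in $u$, we get $0\le e_N-\la u,\mathsf Hu\ra\le C\|u\|^4$ on $\mathcal B$ for small $\epsilon$.

Let $\lambda(\epsilon,D)$ be the lowest eigenvalue of $\mathsf H$. If $\lambda<-Ch^{2N+2}$, then \eqref{e3} with a small eigenvector $u$ gives $\FB<0$. If $\lambda>Ch^{2N+2}$ and $\cF(\Gamma)\le\cF(\Gamma_0)$, then \eqref{low} forces $u=0$. Then $\tau=0$ and $\alpha=0$, so $\Gamma=\Gamma_0$.

We have $\partial_D\mathsf H=-\Lambda_2+O(\epsilon)$. So $\lambda$ decreases in $D$ at a rate at least $\Lambda_2/2$. It has a unique zero $D(\epsilon)$, and $D(0)=\Dc$. This proves (a) and (b) with $\Tc(1-h^2D(h^2))$ in place of $T_N$.

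It remains to show that $D(\epsilon)$ is a power series for small $\epsilon\ge0$. We use Rellich's argument \cite[Section~II.6.1]{Kato}. For small real $\epsilon$ of either sign and complex $D$ near $\Dc$,
\[
\mathsf H(\epsilon,D)=\mathsf H(\epsilon,\Re D)+i\operatorname{Im}D\,(-\Lambda_2+O(\epsilon)).
\]
This matrix is invertible unless $D$ is real. By the Weierstrass preparation theorem, the zeros of $\det\mathsf H(\epsilon,\cdot)$ near $\Dc$ are branches of convergent Puiseux series in $\epsilon$. All branches are real for both signs of $\epsilon$, which excludes fractional powers. The smallest branch is $D(\epsilon)$.

Its Taylor coefficients up to order $N$ are determined by statements (a) and (b). They therefore do not change when $N$ is increased, and they define the numbers $D_{\mathrm c,j}$. \qed

\begin{thebibliography}{99}
\small
\bibitem{BCS} J. Bardeen, L. N. Cooper, J. R. Schrieffer, Theory of superconductivity, \emph{Phys. Rev.} \textbf{108} (1957), 1175--1204.
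\bibitem{BM} E. Bierstone, P. D. Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. IH\'ES} \textbf{67} (1988), 5--42.
\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press (2001), 439--455.
\bibitem{DHM1} A. Deuchert, C. Hainzl, M. Maier, Microscopic derivation of Ginzburg--Landau theory and the BCS critical temperature shift in a weak homogeneous magnetic field, \emph{Probab. Math. Phys.} \textbf{4} (2023), 1--89.
\bibitem{DHM2} A. Deuchert, C. Hainzl, M. Maier, Microscopic derivation of Ginzburg--Landau theory and the BCS critical temperature shift in general external fields, \emph{Calc. Var. PDE} \textbf{62} (2023), 203. Numbering refers to arXiv:2210.09356.
\bibitem{vdD} L. van den Dries, A generalization of the Tarski--Seidenberg theorem, and some nondefinability results, \emph{Bull. Amer. Math. Soc.} \textbf{15} (1986), 189--193.
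\bibitem{FHL} R. L. Frank, C. Hainzl, E. Langmann, The BCS critical temperature in a weak homogeneous magnetic field, \emph{J. Spectr. Theory} \textbf{9} (2019), 1005--1062.
\bibitem{FHO} R. L. Frank, C. Hainzl, D. H. Ou Yang, From Bogoliubov--de Gennes to Ginzburg--Landau: critical points near $T_{\rm c}$ in the non-magnetic case, arXiv:2605.26008.
\bibitem{FHSS12} R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej, Microscopic derivation of Ginzburg--Landau theory, \emph{J. Amer. Math. Soc.} \textbf{25} (2012), 667--713.
\bibitem{FHSS16} R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej, The external field dependence of the BCS critical temperature, \emph{Commun. Math. Phys.} \textbf{342} (2016), 189--216.
\bibitem{GL} V. L. Ginzburg, L. D. Landau, On the theory of superconductivity, \emph{Zh. Eksp. Teor. Fiz.} \textbf{20} (1950), 1064--1082.
\bibitem{Gor} L. P. Gor'kov, Microscopic derivation of the Ginzburg--Landau equations in the theory of superconductivity, \emph{Sov. Phys. JETP} \textbf{9} (1959), 1364--1367.
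\bibitem{Jac} A. E. Jacobs, \emph{Phys. Rev. B} \textbf{4} (1971), 3016.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer (1976).
\bibitem{Nen} G. Nenciu, On asymptotic perturbation theory for quantum mechanics: almost invariant subspaces and gauge invariant magnetic perturbation theory, \emph{J. Math. Phys.} \textbf{43} (2002), 1273--1298.
\bibitem{NT} L. Neumann, L. Tewordt, \emph{Z. Phys.} \textbf{189} (1966), 55.
\bibitem{Vag} A. V. Vagov, A. A. Shanenko, M. V. Milo\v sevi\'c, V. M. Axt, F. M. Peeters, Extended Ginzburg--Landau formalism: systematic expansion in small deviation from the critical temperature, \emph{Phys. Rev. B} \textbf{85} (2012), 014502.
\end{thebibliography}

\end{document}
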